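\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title{Causality and Universal Bounds on the Toroidal\\
Casimir Energy of Conformal Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Casimir energy $\cE(\tau)$ of a Conformal Field Theory (CFT) on the spatial
manifold $T^2\times\mR^{d-3}$ is a modular invariant function of the shape $\tau$
of the torus. Luo and Wang found its thin torus asymptotics in terms of two
coefficients $c_1,c_2$, and asked whether it obeys universal bounds. We replace the
asymptotic formula, for rectangular tori in any $d\geq3$, by an exact representation
in terms of a positive measure that obeys a sum rule. The inputs are unitarity,
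modular invariance and Lorentz invariance along the noncompact directions. In $d=3$
the sum rule bounds $\cE(\tau)$ from above, at every $\tau$, in terms of the thermal
free energy coefficient $c_1$ alone. It also gives $c_2\leq3c_1$, which limits the
central charge of any two-dimensional CFT that survives the thermal
compactification. The free scalar comes within ten percent of this bound. In $d=3,4$
the square torus minimizes $\cE$ among rectangular tori. For the Ising and XY CFTs,
assuming standard finite-size scaling, we further show that $\cE(\tau)$ is nowhere
below its holographic value, which establishes the positivity conjecture of Luo and
Wang for these two theories.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about CFTs in $d>2$ rests on the operator-state
correspondence, which describes the Hilbert space on a sphere. No such description
is available on a torus, and even the ground state energy there has been computed
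only in special cases. It is therefore useful to know how far general principles
determine it.

We follow the conventions of Luo and Wang \cite{LW}. Take a unitary bosonic CFT on
$T^2\times\mR^{d-3,1}$, where the flat torus has area $A$ and modulus
$\tau=\tau_1+i\tau_2$. The ground state energy per unit volume of $\mR^{d-3}$ is
\begin{equation}
E_{\rm vac}=-\frac{\cE(\tau)}{A^{(d-2)/2}}\,,
\end{equation}
and $\cE(\tau)$ is invariant under $PSL(2,\mZ)$. The main result of \cite{LW},
obtained from an effective field theory (EFT) on the small cycle, is
\begin{equation}
\cE(\tau)=c_1\tau_2^{d/2}+c_2\tau_2^{1-d/2}+\dots\qquad(\tau_2\to\infty)\,.
\label{LWformula}
\end{equation}
Here $c_1T^d$ is the pressure of the CFT in flat space at temperature $T$, and $c_2$
is the analogous coefficient for the gapless sector of the circle reduction. In
$d=3$ one has $c_2=\pi c/6$, with $c$ the central charge of that sector. The formula
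\eqref{LWformula} does not relate $c_2$ to $c_1$, and it does not control the omitted
terms at finite $\tau$.

The known exact constraints come from reading one cycle as a thermal circle.
Positivity of the entropy and of the specific heat give monotonicity and convexity
properties along the imaginary axis, including $\cE(iy)\geq c_1y^{d/2}$, and a twist
can only decrease $\cE$ \cite{Shaghoulian,Belin,AS}. The same thermodynamic
inequalities have recently been applied to Scherk-Schwarz potentials \cite{BPS}.
They permit $\cE(i)/c_1$ and $c_2/c_1$ to be arbitrarily large, much as the entropy
of a $d=2$ CFT at the self-dual temperature has no upper bound in terms of the
central charge \cite{HSC}. To our knowledge no upper bound on either ratio was known.

In $d>2$ the torus leaves a noncompact direction along which the thermal state can
be boosted. This gives one more constraint, namely that sound is not faster than
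light. Combining it with modular invariance, we find the following exact version of
\eqref{LWformula}. In any $d\geq3$ there is a unique finite positive measure $\nu$ on
$[0,1]$ such that, for all $y\geq1$,
\begin{equation}
\cE(iy)=y^{d/2}\left[c_1+\int d\nu(a)\,(y^{-2}-a)_+\right],\qquad
\int d\nu(a)\,(4-d+d\,a)=d\,c_1\,,
\label{rep}
\end{equation}
where $x_+=\max(x,0)$.

In $d=3$ the weight in the sum rule is strictly positive, and this leads to our main
result. The coefficient $c_2$ exists without any assumption about an EFT, and for
all $y\geq1$
\begin{equation}
\boxed{\;0\;\leq\;c_2\;\leq\;y^{1/2}\left(\cE(iy)-c_1y^{3/2}\right)\;\leq\;
\cE(i)-c_1\;\leq\;3c_1\;}
\label{main}
\end{equation}
with the middle expression decreasing monotonically to $c_2$. For a torus of
arbitrary shape,
\begin{equation}
\cE(\tau)\leq c_1\left(Y^{3/2}+3Y^{-1/2}\right),\qquad Y=\max(\tau_2,1/\tau_2)\,.
\label{alltau}
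\end{equation}
In particular $\cE(i)\leq4c_1$ and $c\leq18c_1/\pi$. The free scalar has
$\cE(i)\approx3.76\,c_1$ and $c_2\approx2.74\,c_1$, so there is little room to improve
the constants.

In $d=4$ the sum rule determines less. It confines the shape dependence to
\begin{equation}
0\leq\cE(iy)-\cE(i)\leq c_1(y^2-1)\qquad(y\geq1)\,.
\label{d4}
\end{equation}
We do not obtain a bound on $\cE(i)/c_1$ for $d\geq4$, and we will see that our
inputs cannot give one. They do give the analogous bound for tori of rank greater
than $d/2$.

Lower bounds at $\tau_1\neq0$ are harder, because the twist inserts phases into the
trace. Positivity of $\cE(\tau)$ is Conjecture~1 of \cite{LW}. For the $d=3$ Ising and
XY CFTs we derive it from the lattice, in the stronger form
\begin{equation}
\cE(\tau)\geq c_1\,\frac{A^{3/2}}{{\rm sys}(T^2)^3}\,,
\label{lower}
\end{equation}
where ${\rm sys}(T^2)$ is the length of the shortest cycle. The right side is the
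Casimir energy of a holographic CFT with the same $c_1$.

Several of our ingredients come from earlier work. Delacr\'etaz, Fitzpatrick, Katz
and Walters used subluminal sound to show that the entropy density divided by
temperature is monotonic in two-dimensional field theories \cite{DFKW}. The link
between subluminality and thermodynamic stability in all frames is explained in
\cite{GAH}. Differentiating a partition function at its self-dual point is
Hellerman's method \cite{Hellerman}. The lattice inequality behind \eqref{lower}
uses Ginibre's duplicated variables \cite{Ginibre}, and for Ising spins it is a case
of a theorem of Ruozzi \cite{Ruozzi}. What is new here are the statements
\eqref{rep}--\eqref{lower} and their extensions below.

Section~\ref{sec:general} states our assumptions and derives the convexity property
that we need. Section~\ref{sec:sumrule} combines it with modular invariance.
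Section~\ref{sec:free} checks the results in free theories.
Section~\ref{sec:interacting} treats interacting theories and derives
\eqref{lower}. Open questions are collected in Section~\ref{sec:discussion}.

\section{General Structure of the Pressure on a Torus}
\label{sec:general}

\subsection{Assumptions and Consequences of Unitarity}

We regulate the noncompact directions by placing the Euclidean theory on a flat
torus $T^d$, and we tune the cosmological constant so that the free energy density
of $\mR^d$ vanishes. We make three assumptions.\footnote{For a noncompact scalar one
drops the volume of the constant mode, which does not affect extensive quantities.
Everything we say about rectangular tori also applies to fermionic CFTs with
antiperiodic boundary conditions on all cycles.}
\begin{enumerate}
\item[(A1)] \emph{Unitarity.} For any choice of Euclidean time cycle, the partition
function $Z$ is the trace of $e^{-\beta H+i\vec x\cdot\vec{\mathsf P}}$ over a Hilbert
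space. Here $\vec x$ is the twist, and the energy $H$ and momenta $\vec{\mathsf P}$ are
commuting self-adjoint operators.
\item[(A2)] \emph{Modular and scale invariance.} $Z$ depends only on the shape of the
torus.
\item[(A3)] \emph{Lorentz invariance of the thermodynamic limit.} The pressure is a
scalar under boosts along the noncompact directions. The precise statement is
\eqref{boosted} below.
\end{enumerate}

For a rectangular torus with sides $L_1,\dots,L_d$ define
\begin{equation}
p_n(L_1,\dots,L_n)=\lim_{L_{n+1},\dots,L_d\to\infty}\frac{\log Z}{L_1\cdots L_d}\,.
\end{equation}
Since $\Tr\rho^\alpha\leq(\Tr\rho)^\alpha$ for $\rho\geq0$ and $\alpha\geq1$, the ratio
on the right is nonincreasing in every $L_j$. The limits are therefore infima, and
they can be taken in any order. It follows that $p_n\geq p_0=0$ and that
$p_n\to p_{n-1}$ as $L_n\to\infty$. By (A2), $p_n$ is homogeneous of degree $-d$. It is
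also symmetric, with no need for parity invariance, because an exchange of two axes
can be combined with the reversal of one of them.

Taking a noncompact direction as time gives
\begin{equation}
p_1(L)=\frac{c_1}{L^d}\,,\qquad p_2(L_1,L_2)=\frac{\cE(iL_2/L_1)}{(L_1L_2)^{d/2}}\,.
\end{equation}
We can also view $p_2$ as the pressure of the theory on a spatial circle of unit
length at temperature $T$. Set $u=T^2$ and $P(u)=p_2(1,u^{-1/2})$. Then $P$ is
nondecreasing, and
\begin{equation}
\cE(iy)=y^{d/2}P(y^{-2})\,,\qquad P(0^+)=c_1\,,\qquad P(u)=u^{d/2}P(1/u)\,.
\label{Pprops}
\end{equation}
The last relation is the symmetry and homogeneity of $p_2$.

The torus of modulus $\tau$ corresponds to $\Tr e^{-\tau_2H+i\tau_1\mathsf P}$ on the
unit circle, with $\mathsf P$ the momentum along that circle. Dropping the phase can
only increase the absolute value of the trace, and it does not change the area.
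Hence \cite{Belin}
\begin{equation}
\cE(\tau)\leq\cE(i\tau_2)\,.
\label{twist}
\end{equation}

\subsection{Convexity from Lorentz Invariance}
\label{sec:convex}

Let $n\leq d-1$. Keep $L_1,\dots,L_{n-1}$ fixed and send the other spatial sides, of
which there is at least one, to infinity. Let $\mathsf P_\perp$ be the momentum along
one of these large directions and $V$ the spatial volume. In this subsection we
write $P(u)=p_n(L_1,\dots,L_{n-1},u^{-1/2})$. Assumption (A3) says that, for
$\beta^0>|\beta^1|$,
\begin{equation}
G(\beta^0,\beta^1)\equiv\lim_{V\to\infty}\frac1V\log
\Tr e^{-\beta^0H+\beta^1\mathsf P_\perp}
=\beta^0\,P\!\left(\frac1{(\beta^0)^2-(\beta^1)^2}\right).
\label{boosted}
\end{equation}
This is the usual thermodynamics of a moving body \cite{vanKampen}. Boosts along a
noncompact direction are exact symmetries of the compactified theory. The
equilibrium state with inverse temperature vector $\beta^\mu$ is thus the boost, with
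velocity $v=\beta^1/\beta^0$, of the state at rest. Its energy and momentum densities
are $(\varepsilon+P)\gamma^2-P$ and $(\varepsilon+P)\gamma^2v$, where $\varepsilon$ is
the rest frame energy density and $\gamma^{-2}=1-v^2$. These equal
$-\partial G/\partial\beta^0$ and $\partial G/\partial\beta^1$, and integrating them
gives \eqref{boosted}.\footnote{With only one noncompact spatial direction, a chiral
energy current would add to $G$ a term odd in $\beta^1$. Averaging over
$\beta^1\to-\beta^1$ removes such a term and preserves convexity, so the argument is
unaffected.}

We claim that
\begin{equation}
P(u)\ \text{is a convex function of}\ u=T^2\,.
\label{convex}
\end{equation}
At finite $V$ the trace in \eqref{boosted} is a sum of exponentials of linear
functions of $\beta^\mu$ with positive coefficients. Its logarithm is convex by
H\"older's inequality, and so is the limit $G$. With $\beta^\pm=\beta^0\pm\beta^1$ we
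have
\begin{equation}
G=\tfrac12(\beta^++\beta^-)\,P\!\left(\frac1{\beta^+\beta^-}\right).
\end{equation}
Restrict $G$ to the straight half-line $\beta^-=\epsilon$, $\beta^+=x/\epsilon$, with
$x>0$. We learn that $(x+\epsilon^2)P(1/x)$ is convex in $x$ for every $\epsilon>0$.
Letting $\epsilon\to0$, the function $h(x)=xP(1/x)$ is convex. It is therefore a
supremum of affine functions $b+b'x$. Then $P(u)=u\,h(1/u)$ is the supremum of the
functions $bu+b'$, which proves \eqref{convex}.

Where $P$ is smooth, $P'(u)=s/2T$ with $s$ the entropy density. So \eqref{convex} says
that $s/T$ is nondecreasing, or that the speed of sound obeys
$c_s^2=d\log T/d\log s\leq1$, as in \cite{DFKW}. The derivation above does not invoke
hydrodynamics and allows phase transitions, which do occur at large $N$. We will use
(A3) only through \eqref{convex}.

\section{Modular Sum Rule and Universal Bounds}
\label{sec:sumrule}

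\subsection{Spectral Representation of the Casimir Energy}

We return to $n=2$ and derive \eqref{rep}. Because $P$ is convex and nondecreasing,
its right derivative is nonnegative and nondecreasing. It defines a positive measure
on $[0,1)$ by $\nu([0,a])=P'(a^+)$. Integrating from $P(0^+)=c_1$,
\begin{equation}
P(u)=c_1+\int d\nu(a)\,(u-a)_+\qquad(0\leq u\leq1)\,.
\label{Prep}
\end{equation}
This is the first formula in \eqref{rep}.

Now differentiate $P(u)=u^{d/2}P(1/u)$ from the right at the self-dual point:
\begin{equation}
P'(1^+)+P'(1^-)=\frac d2\,P(1)\,.
\end{equation}
Convexity gives $P'(1^-)\leq P'(1^+)$, and so $P'(1^-)\leq\frac d4P(1)$. We assign the
difference to the endpoint,
\begin{equation}
\nu(\{1\})=\frac d4P(1)-P'(1^-)\geq0\,,
\end{equation}
which does not affect \eqref{Prep}. The total mass is then
\begin{equation}
\int d\nu=\frac d4P(1)=\frac d4\left[c_1+\int d\nu(a)\,(1-a)\right].
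\end{equation}
Rearranging gives the sum rule in \eqref{rep}. The measure is unique, since
\eqref{Prep} fixes it on $[0,1)$ and the sum rule fixes the mass at $a=1$.

The measure records how entropy is released as the theory on the unit circle is
heated: for $T<1$ we have $\nu([0,T^2])=s/2T$. A mass at $a=1$ signals a first order
transition on the square torus. The $c_2$ term in \eqref{LWformula} is the endpoint
behavior $\nu([0,a])\simeq\frac{d-1}2c_2\,a^{(d-3)/2}$ as $a\to0$.

\subsection{Bounds in Three Dimensions}

For $d=3$ the sum rule is
\begin{equation}
\int d\nu(a)\,(1+3a)=3c_1\,.
\label{sum3}
\end{equation}
From \eqref{rep},
\begin{equation}
y^{1/2}\left(\cE(iy)-c_1y^{3/2}\right)=\int d\nu(a)\,(1-ay^2)_+\,.
\end{equation}
The right side is nonincreasing in $y$. By dominated convergence it tends to
$\nu(\{0\})$, which is therefore $c_2$. At $y=1$ it equals $\cE(i)-c_1$, and it is at
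most $\int d\nu\leq3c_1$ by \eqref{sum3}. This proves \eqref{main}.

The mechanism is simple to picture. Modular invariance fixes the tangent to $P$ at
$u=1$ to have slope $\frac34P(1)$. This tangent reaches $u=0$ at height
$\frac14P(1)$, and a convex function lies above its tangents, so $P(1)\leq4c_1$.

Combining \eqref{main} with \eqref{twist} and $\cE(iy)=\cE(i/y)$ proves
\eqref{alltau}. In the standard fundamental domain
$\tau_2=A/{\rm sys}(T^2)^2\geq\sqrt3/2$. Since $P$ is nondecreasing,
$\cE(\tau)\leq\tau_2^{3/2}P(4/3)$ there, and \eqref{alltau} at $\tau=i\sqrt3/2$ gives
\begin{equation}
\cE(\tau)\leq\frac{26}{3\sqrt3}\;c_1\frac{A^{3/2}}{{\rm sys}(T^2)^3}\,,
\qquad\frac{26}{3\sqrt3}\approx5.004\,.
\label{sysupper}
\end{equation}

If $c_1=0$ then $\nu=0$ and $\cE(iy)$ vanishes identically. Otherwise
$d\mu=(1+3a)\,d\nu/3c_1$ is a probability measure, and \eqref{rep} becomes
\begin{equation}
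\cE(iy)=c_1\int d\mu(a)\,\max\left\{y^{3/2},\ \frac{y^{3/2}+3y^{-1/2}}{1+3a}\right\}
\qquad(y\geq1)\,.
\label{mixture}
\end{equation}
Every $d=3$ Casimir energy is thus an average over a one-parameter family. The end
$a=1$ is the holographic answer, and the end $a=0$ saturates \eqref{main}. Both entries
of the maximum increase strictly for $y\geq1$, so $\cE(iy)$ does too. Keeping only the
second entry, which is the larger one at $y=1$, we get
\begin{equation}
\cE(iy)\geq\frac{\cE(i)}4\left(y^{3/2}+3y^{-1/2}\right).
\end{equation}
The square torus is therefore the unique minimum among rectangular tori. By
\eqref{twist} it is a maximum along the line $\tau_2=1$. This accounts for the saddle
at $\tau=i$ that was observed in the examples of \cite{LW}.

The representation \eqref{mixture} is the general solution of \eqref{Pprops} and
\eqref{convex}. To see this, let $P_*(u)=1+3u$ for $u\leq1$ and
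$P_*(u)=u^{3/2}+3u^{1/2}$ for $u\geq1$. This function is continuously differentiable,
and $P_*''=\frac34u^{-3/2}(u-1)\geq0$ for $u>1$, so it is convex. The integrand of
\eqref{mixture} corresponds to the pressure $\max\{1,u^{3/2},P_*(u)/(1+3a)\}$. This is
convex and nondecreasing, equals $1$ at $u=0$, and obeys the modular relation. The
same is true of any average over $a$. Hence the constant $3$ in \eqref{main} cannot be
lowered using these properties of $P$ alone.

We can also bound the gapless sector on a circle twisted by a global symmetry $g$.
Let $P_g(u)$ be the pressure on the twisted unit circle, and set $c_1^g=P_g(0^+)$ and
$c_2^g=P_g'(0^+)$. Assuming (A1) and (A3) in the twisted sector, $P_g$ is convex by
Section~\ref{sec:convex}. Reading the unit circle as time turns the twist into a
unitary operator inside a trace, so $P_g\leq P$. At $u=3$ we find
$c_1^g+3c_2^g\leq P(3)\leq c_1P_*(3)=6\sqrt3\,c_1$, that is,
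\begin{equation}
c_2^g\leq2\sqrt3\,c_1-\tfrac13c_1^g\,.
\end{equation}
For a superconformal theory on a circle with unbroken supersymmetry, $g=(-1)^F$ and
$c_1^g=0$. The infrared central charge then obeys $c\leq12\sqrt3\,c_1/\pi$.

\subsection{Bounds in Four and Higher Dimensions}

For $d=4$ the sum rule is $\int a\,d\nu=c_1$. Substituting it in \eqref{rep} and using
$ay^2+(1-ay^2)_+=1+(ay^2-1)_+$, we obtain
\begin{equation}
\cE(iy)=\cE(i)+\int d\nu(a)\,(ay^2-1)_+\,.
\end{equation}
Since $0\leq(ay^2-1)_+\leq a(y^2-1)$ for $a\leq1\leq y$, this proves \eqref{d4}. The
square torus is again a minimum among rectangular tori.

For $d\geq4$ the weight in the sum rule is not strictly positive, and $\cE(i)/c_1$ is
left unbounded. Indeed, for any $K>0$ the function
\begin{equation}
P(u)=\max\left\{c_1,\ Ku^{d/4},\ c_1u^{d/2}\right\}
\end{equation}
obeys \eqref{Pprops} and has nonnegative entropy and specific heat. Its middle branch
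has $c_s^2=2/(d-2)$. Causality excludes this branch in $d=3$ but allows it in
$d\geq4$.

The argument works again once more than half of the directions are compact. Write
$\bar p_n=p_n(1,\dots,1)$, so that $\bar p_1=c_1$ and $\bar p_2=\cE(i)$. Then
\begin{equation}
\bar p_{n-1}\leq\bar p_n\leq\frac{2n}{2n-d}\,\bar p_{n-1}
\qquad\left(\frac d2<n\leq d-1\right).
\label{highrank}
\end{equation}
The first inequality is monotonicity. For the second, let
$f(u_1,\dots,u_n)=p_n(u_1^{-1/2},\dots,u_n^{-1/2})$. This function is symmetric,
homogeneous of degree $d/2$, and convex and nondecreasing in each argument. The
monotonicity and homogeneity make it continuous. If $f$ is smooth, symmetry and
Euler's identity give $\partial_nf=\frac d{2n}f$ at $(1,\dots,1)$, and convexity gives
\begin{equation}
f(1,\dots,1,u)\geq f(1,\dots,1)\left[1+\frac d{2n}(u-1)\right].
\label{tangent}
\end{equation}
In general, average $f(e^{s_1}u_1,\dots,e^{s_n}u_n)$ over the $s_j$, with the same
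smooth, compactly supported probability density for each. The result is smooth and
keeps all the listed properties, so it obeys \eqref{tangent}. Shrinking the support to
zero gives \eqref{tangent} for $f$ itself. The limit $u\to0$ is \eqref{highrank}.

For $n=d-1$, the slope of $f(1,\dots,1,u)$ at $u=0$ is $\pi c/6$, where $c$ is the
infrared central charge of the theory compactified on the unit cubic $T^{d-2}$. By
convexity this slope is at most $\bar p_{d-1}-\bar p_{d-2}$, so
\begin{equation}
\frac{\pi c}6\leq\frac d{d-2}\,\bar p_{d-2}\,.
\label{cgeneral}
\end{equation}
This extends $c_2\leq3c_1$ to every dimension. In $d=4$ it reads
$\pi c/6\leq2\cE(i)$.

\section{Casimir Energy in Free Theories}
\label{sec:free}

For a real scalar in $d=3$, $\cE(\tau)$ is the completed Eisenstein series of weight
$3/2$ (see \cite{LW} and references therein),
\begin{equation}
\cE(\tau)=\frac{\zeta(3)}{2\pi}\tau_2^{3/2}+\frac\pi6\tau_2^{-1/2}
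+4\tau_2^{1/2}\sum_{k,n\geq1}\frac kn\cos(2\pi kn\tau_1)\,K_1(2\pi kn\tau_2)\,.
\label{freescalar}
\end{equation}
We read off $P(u)$ and differentiate twice, using $K_1-zK_1'=zK_2$ and
$(z^2K_2)'=-z^2K_1$. The result is
\begin{equation}
d\nu(a)=\left[\frac\pi6\,\delta(a)+\sum_{k,n\geq1}\frac{z^3K_1(z)}{2\pi n^2a}\right]da\,,
\qquad z=\frac{2\pi kn}{\sqrt a}\,,
\end{equation}
which is positive, as required. There is no mass at $a=1$ because $P$ is smooth there.

The sum rule \eqref{sum3} is a useful check. Its right side is
$3\zeta(3)/2\pi\approx0.5739$. On the left, the Kaluza-Klein zero mode contributes
$\pi/6\approx0.5236$, and the term $k=n=1$ contributes
$16\pi K_2(2\pi)-12K_1(2\pi)\approx0.0500$. The terms with $kn=2$ supply the remaining
$0.0003$. The zero mode thus exhausts about $91\%$ of the sum rule. The first terms
of \eqref{freescalar} give the following comparison with our bounds.
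\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
& $c_2/c_1$ & $\cE(i)/c_1$ & $\cE(e^{2\pi i/3})/c_1$\\\hline
free scalar & $\pi^2/3\zeta(3)\approx2.74$ & $3.76$ & $3.70$\\\hline
upper bound & $3$ & $4$ & $4.03$\\\hline
\end{tabular}
\end{center}
The best universal constants must lie between the two rows.

A free Dirac fermion with antiperiodic boundary conditions has $c_2=0$. Inserting the
signs $-(-1)^{m+n}$ in the lattice sum $\sum'(m^2+n^2)^{-3/2}$ multiplies it by
$1-2^{-1/2}$, while the corresponding factor for $c_1$ is $3/4$. This gives
$\cE(i)/c_1\approx1.47$.

In $d=4$ a real scalar has $\cE(i)\approx0.305$, one third of Catalan's constant, and
$c=1$ on $T^2$. The bound \eqref{cgeneral} reads $0.524\leq0.611$ and is again fairly
tight.

\section{Casimir Energy in Interacting CFTs}
\label{sec:interacting}

\subsection{Large $N$ Theories}

For a CFT dual to Einstein gravity the ground state is an AdS soliton \cite{HM}, and
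$\cE(\tau)=c_1A^{d/2}/{\rm sys}(T^2)^d$ \cite{Belin,LW}. Then $P(u)=c_1$ for $u\leq1$,
and $\nu=\frac d4c_1\delta(a-1)$. The whole sum rule is carried by the first order
transition in which the contractible cycle changes. These theories saturate the
upper bound in \eqref{d4} and have $\cE(i)=c_1$, the smallest possible value.

The critical $O(N)$ model in $d=3$ at large $N$ has $c_1=2N\zeta(3)/5\pi$ and $c_2=0$
\cite{LW}. Its square torus energy is $\cE(i)\approx0.329N$ \cite{WS}. The ratio
$\cE(i)/c_1\approx2.15$ lies inside the allowed interval $[1,4]$.

\subsection{Ising and XY CFTs at General $\tau$}

We now derive \eqref{lower}. Consider the nearest neighbor Ising or XY ferromagnet on
$\mZ^3$ at its critical coupling $J>0$. For a rank two lattice
$\Lambda\subset\mZ^2\times\{0\}$, let $\varphi(\Lambda)$ be $\log Z$ per site on
$\mZ^3/\Lambda$, and let $\varphi_\infty$ be its bulk value. In this subsection we
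assume the standard finite-size scaling hypothesis \cite{PF}, which identifies the
lattice model with the CFT. For $\Lambda$ generated by $(n,0)$ and $(m,b)$ with
$n,b>0$, it states that
\begin{equation}
\lim_{N\to\infty}N^3\left[\varphi(N\Lambda)-\varphi_\infty\right]
=\frac{\cE(\tau)}{(nb)^{3/2}}\,,\qquad\tau=\frac{m+ib}n\,,
\label{fss}
\end{equation}
with $\cE$ a continuous function of $\tau$.

The lattice input is that, for any finite graph $\Gamma$ and any double cover
$\widetilde\Gamma$ of it,
\begin{equation}
Z(\widetilde\Gamma)\leq Z(\Gamma)^2\,.
\label{cover}
\end{equation}
We give the short proof, following \cite{Ginibre}. The cover has two spins
$S_x,S'_x$ above each site $x$. Each edge $e=xy$ carries a sign $s_e$. For $s_e=+1$ it
contributes $J(S_x\cdot S_y+S'_x\cdot S'_y)$ to the exponent, and for $s_e=-1$ it
contributes $J(S_x\cdot S'_y+S'_x\cdot S_y)$. We rewrite both cases as
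\begin{equation}
J\,(q_x\cdot q_y+s_e\,t_x\cdot t_y)\,.
\label{qt}
\end{equation}

For Ising spins take $q=(S+S')/\sqrt2$ and $t=(S-S')/\sqrt2$. The single-site measure is
invariant under $q\to-q$ and $t\to-t$ separately, so every moment of $q$ and $t$ is
nonnegative.

For XY spins write the two angles as $\alpha\pm\eta$, with $\alpha$ and $\eta$
independent and uniform on the circle. The edge term is
$2J\cos(\alpha_x-\alpha_y)\cos(\eta_x-s_e\eta_y)$. This is \eqref{qt} with
\begin{equation}
q=\sqrt2\cos\eta\,(\cos\alpha,\sin\alpha)\,,\qquad
t=\sqrt2\sin\eta\,(\cos\alpha,\sin\alpha)\,.
\end{equation}
A monomial in $\cos\alpha,\sin\alpha,\cos\eta,\sin\eta$ has zero average unless all
four exponents are even. So the moments are again nonnegative.

Expanding the exponential of \eqref{qt} in either model, $Z(\widetilde\Gamma)$ is an
absolutely convergent sum of nonnegative numbers multiplied by products of the signs
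$s_e$. It is largest when all $s_e=+1$, where it equals $Z(\Gamma)^2$. This proves
\eqref{cover}.

Let $\Lambda'\subset\Lambda$ be generated by $(n,0)$ and $(2m,2b)$. With the third
direction periodic and of finite length, $\mZ^3/N\Lambda'$ is a double cover of
$\mZ^3/N\Lambda$. Applying \eqref{cover} and sending that length to infinity gives
$\varphi(N\Lambda')\leq\varphi(N\Lambda)$. The lattice $\Lambda'$ has modulus $2\tau$ and
twice the area, so \eqref{fss} implies
\begin{equation}
\cE(\tau)\geq2^{-3/2}\,\cE(2\tau)
\end{equation}
whenever $\tau_1$ and $\tau_2$ are rational. If moreover $2^k\tau_1\in\mZ$, then after
$k$ steps the torus is rectangular, and
\begin{equation}
\cE(\tau)\geq2^{-3k/2}\,\cE(i\,2^k\tau_2)=\tau_2^{3/2}\,P(4^{-k}\tau_2^{-2})
\geq c_1\tau_2^{3/2}\,.
\end{equation}
Such $\tau$ are dense, so the inequality holds everywhere by continuity. Choosing
$\tau$ in the fundamental domain gives \eqref{lower}.

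Both theories have $c_1>0$ (see \cite{BCNP} for its values), so $\cE(\tau)$ is strictly
positive. Together with \eqref{sysupper}, the Ising and XY Casimir energies lie
between $1$ and $26/3\sqrt3$ times the holographic one on every torus. For
$\tau_2\geq1$ and any $\tau_1$ we have the uniform version of \eqref{LWformula},
\begin{equation}
0\leq\cE(\tau)-c_1\tau_2^{3/2}\leq3c_1\tau_2^{-1/2}\,.
\end{equation}

\section{Discussions}
\label{sec:discussion}

We have shown that causality along the noncompact directions turns the thin torus
formula of \cite{LW} into an exact representation with a sum rule. In $d=3$ it bounds
the Casimir energy on every torus by the single number $c_1$. Several questions
remain open.

\subsubsection*{Optimal Constants}

The largest possible value of $c_2/c_1$ in $d=3$ lies between $\pi^2/3\zeta(3)$ and $3$.
It is natural to guess that the free scalar is extremal. This would mean that $c$
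never exceeds $c_1$ measured in free scalar units, a version across dimensions of the
conjecture of Appelquist, Cohen and Schmaltz \cite{ACS}. Our result is that statement
up to the factor $9\zeta(3)/\pi^2\approx1.096$. Closing the gap requires more input,
such as the quantization of Kaluza-Klein momentum, which we have not used to constrain
$P$. Upper bounds on $c_1$ itself, in terms of the stress tensor two-point function or
the sphere free energy, have recently been conjectured \cite{HS,KT}. If they hold,
\eqref{alltau} bounds the whole function $\cE(\tau)$ by the same data.

\subsubsection*{Two-tori in Higher Dimensions}

For $d\geq4$ our inputs allow a window in which $\cE$ is large and independent of the
shape. A bound on $\cE(i)/c_1$ would have to exclude this window. It would follow, for
example, from any universal bound $c_s^2\leq\kappa<2/(d-2)$ on the speed of sound of a
CFT on a circle. We do not know whether such a bound is true.

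\subsubsection*{Positivity and the Hexagonal Torus}

Our proof of positivity at $\tau_1\neq0$ uses a ferromagnetic lattice model, and
Conjecture~1 of \cite{LW} remains open for a general unitary CFT. So does
Conjecture~2, which places the global minimum of $\cE$ at $\tau=e^{2\pi i/3}$. We have
established only its analogue among rectangular tori in $d=3,4$. It would be
interesting to know whether the covering inequality
$\cE(\tau)\geq2^{-d/2}\cE(2\tau)$ holds in every unitary bosonic CFT. By the argument of
Section~\ref{sec:interacting}, holographic theories would then minimize the Casimir
energy at fixed $c_1$ on all tori.

\end{document}
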